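\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\pa}[1]{\par\medskip{\bf #1}\ }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\qed}{{\bf q.e.d.}}
\begin{document}
\title{Intersecting lines on Fano varieties\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
{\footnotesize
Over any algebraically closed field, a smooth Fano variety of Picard number one and dimension at least two contains two intersecting rational curves of minimal degree, unless it is the Mukai--Umemura threefold. For complex prime Fano threefolds this is a theorem of Iliev and Schuhmann. We deduce that a non-constant morphism between smooth Fano threefolds of Picard number one cannot lower the index if it is separable, or if the characteristic is at least $11$.
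}
\end{abstract}

\sect{\S\ 1. \ Introduction}

\pa{(1.1)}
We work over an algebraically closed field $k$ of characteristic $p\ge 0$. A {\it Fano variety} is a smooth projective variety $X$ with $-K_X$ ample. Its {\it index} $r(X)$ is the largest integer dividing $K_X$ in ${\rm Pic}(X)$. Let $\iota=\iota(X)$ be the least anticanonical degree of a rational curve on $X$, and call the rational curves of that degree {\it minimal}. We write $H^i$ for $\ell$-adic cohomology with rational coefficients, $\ell\ne p$, and omit Tate twists.

A Fano threefold $X$ is {\it prime} if $H=-K_X$ generates ${\rm Pic}(X)$. We do not require $H$ to be very ample. The {\it genus} $g$ is defined by $H^3=2g-2$, and a {\it line} is a curve $l\subset X$ with $H.l=1$.

\pa{(1.2)}
We use the following known facts (see [IP] for $p=0$, and [Me], [T1], [T2], [KT] for $p>0$).

{\bf (1).} A Fano threefold of Picard number $\rho=1$ has ${\rm Pic}={\bf Z}$ and $c_1c_2=24$, satisfies Kodaira vanishing, and lifts to characteristic zero. The lift has the same index, degree and Betti numbers. If $r\ge3$, the threefold is $\PP^3$ or the quadric $Q^3$. If $r=2$ then $b_3\le42$, and $b_3=0$ only for the quintic del Pezzo threefold $V\subset\PP^6$.

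{\bf (2).} If $X$ is prime, then $2\le g\le12$ and $|H|$ has no base points. For $g\le3$ one has $b_3\ge60$. For $g\ge4$ the system $|H|$ embeds $X$ in $\PP^{g+1}$, as the intersection of a quadric and a cubic if $g=4$, and as an intersection of quadrics if $g\ge5$.

\smallskip
By (2), lines are smooth rational curves. They exist, by Shokurov's theorem applied to a lift, and each component of their Hilbert scheme ${\cal H}_X$ has dimension at least one. For $g\ge4$ the normal bundle of a line is a subbundle of degree $-1$ of $\OO(1)^{\oplus g}$. So it is either $\OO\oplus\OO(-1)$ or $\OO(1)\oplus\OO(-2)$, and the line is called {\it ordinary} or {\it special} accordingly.

\pa{(1.3)}
The {\it Mukai--Umemura threefold} $X_{MU}$ is the prime Fano threefold of genus $12$ with automorphism group $PGL_2(k)$, found over ${\bf C}$ in [MU]. Ito, Kanemitsu, Takamatsu and Tanaka proved that it exists exactly when $p\ne2,5$, and that it is the only prime Fano threefold of genus $12$ whose automorphism group has dimension at least two (Theorem 1.1 in [IKTT2]).

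\pa{(1.4)}
Over ${\bf C}$, Iliev and Schuhmann [IS] showed that prime Fano threefolds other than $X_{MU}$ carry a one-dimensional family of pairs of intersecting lines; for $g=10,12$ they relied on Prokhorov [Pr]. Together with work of Schuhmann and Amerik ([Sch], see also [A1], [A2]), this settled for complex threefolds the following question of Peternell.

\pa{(Pe) Question.}
{\sl Does every non-constant morphism $f:Y\to X$ between Fano varieties of the same dimension and of Picard number one satisfy $r(Y)\le r(X)$?}

\medskip
The proof in [IS] rests on the local geometry of tangent scrolls in characteristic zero and on a separate computation for each genus. In characteristic $p$ a surface swept out by special lines need not be a tangent scroll, and the members of a covering family of rational curves need not be free. Our main result removes the restrictions both on the characteristic and on the dimension.

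\pa{(B) Theorem.}
{\sl Let $X$ be a Fano variety of dimension $n\ge2$ and Picard number one, in any characteristic. If $X\not\cong X_{MU}$, then $X$ carries a family of dimension at least $n+2\iota-4$ of pairs of distinct intersecting minimal rational curves. The lines on $X_{MU}$ are pairwise disjoint.

In particular, every prime Fano threefold other than $X_{MU}$ has a one-dimensional family of pairs of intersecting lines, and in characteristics $2$ and $5$ there is no exception.}

\medskip
Question {\bf (Pe)} needs some hypothesis when $p>0$. Indeed, for $p=2$ there is the well-known morphism
$$
(y_0:y_1:y_2:y_3)\mapsto(y_0^2:y_1^2:y_2^2:y_3^2:y_0y_1+y_2y_3)
$$
from $\PP^3$ onto the smooth quadric $x_0x_1+x_2x_3=x_4^2$. From Theorem {\bf (B)} we obtain

\pa{(C) Theorem.}
{\sl Let $f:Y\to X$ be a non-constant morphism of Fano threefolds of Picard number one. If $f$ is separable, or if $p\ge11$, then $r(Y)\le r(X)$.

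More precisely, if $r(Y)>r(X)$, then $f$ is inseparable and one of the following holds:

{\bf (i).} $p=2$, $Y=\PP^3$ and $X=Q^3$;

{\bf (ii).} $p\in\{2,3,5,7\}$, $X$ is prime of genus $g\ge4$, and every line on $X$ is special.}

\medskip
We have not been able to decide whether case (ii) occurs, and we do not treat {\bf (Pe)} in higher dimension.

The substance of Theorem {\bf (B)} lies in dimension three. There the case-by-case analysis is replaced by one statement.

\pa{(A) Lemma.}
{\sl Let $X$ be a prime Fano threefold, in any characteristic. If there is a non-constant morphism $\PP^1\to{\cal H}_X$, then $g=12$.}

\medskip
This contains Lemma (A) of [IS], which excludes the family of tangent lines to a rational normal curve of degree $g$ for $3\le g\le9$.

In Section 2 we derive Theorem {\bf (B)} from Lemma {\bf (A)} and the weak Lefschetz theorem. For $g=12$ we use the double projection from a line, a method familiar over ${\bf C}$ (see [KPS], [DFK]) and available in all characteristics by [T2], [IKTT1], [IKTT2]. In Section 3 we prove Lemma {\bf (A)} by an excess intersection computation. Section 4 contains the proof of Theorem {\bf (C)}.

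\sect{\S\ 2. \ Lemma (A) $\Rightarrow$ Theorem (B)}

\pa{(2.1) Lemma.}
{\sl If two distinct minimal curves on $X$ meet, then they move in a family of such pairs of dimension at least $n+2\iota-4$.}

\pa{Proof.}
Parametrize the curves birationally by $u_1,u_2:\PP^1\to X$ with $u_1(0)=u_2(0)$. The scheme ${\rm Hom}(\PP^1,X)$ has dimension at least $n+\iota$ at each $u_i$ (II.1 in [Ko]). Since $X$ is smooth, the condition $u_1(0)=u_2(0)$ is locally given by $n$ equations. So the pairs of maps satisfying it have at least $n+2\iota$ parameters. Nearby pairs have distinct images, and the maps are birational onto them by minimality. Two distinct curves meet in a finite set, so the pairs of maps with given images have $4$ parameters. \qed

\pa{(2.2)}
The case $n=2$ is clear, since then $X=\PP^2$. Assume that $n\ge3$ and that {\it the minimal curves on $X$ are pairwise disjoint}. We shall show that $X\cong X_{MU}$.

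Minimal curves cannot degenerate to reducible or multiple cycles. Hence they form a projective subset of the Chow variety, of dimension at least $n+\iota-3\ge n-2$. Choose in it an irreducible closed subvariety $B$ of dimension $n-2$, and let $I\subset B\times X$ be the incidence variety. The projection $I\to X$ is injective. Its image $D$ is therefore a divisor, which is ample, and $I\to D$ is a universal homeomorphism. As $X-D$ is smooth and affine, $H^i_c(X-D)=0$ for $i<n$. Thus
$$
H^i(X)\cong H^i(D)\cong H^i(I)\qquad\mbox{for } i\le n-2. \eqno(*)
$$
Moreover $b_2(X)=1$. Indeed, $X$ is rationally chain connected (V.2.13 in [Ko]), so $H^2(X)$ is spanned by divisor classes, by the decomposition of the diagonal ([BS]; see [GJ] for $p>0$).

\smallskip
Let $n\ge4$. By $(*)$, the space $H^2(I)$ is spanned by an ample class. But the pull-back of an ample class of $B$ is non-zero and has degree zero on the fibres of $I\to B$, a contradiction.

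\smallskip
So $n=3$. Every minimal curve meets $D$, hence meets a member of $B$, hence belongs to $B$. The dimension bound now gives $\iota=1$. Thus $X$ is prime and the minimal curves are lines. We may take for $B$ a complete irreducible curve in ${\cal H}_X$, so that $I\to B$ is a $\PP^1$-bundle. By $(*)$,
$$H^1(B)=H^1(I)=H^1(X)=0.$$
Since $H^1(B)$ surjects onto $H^1$ of the normalization of $B$, the curve $B$ is rational. By Lemma {\bf (A)}, $g=12$.

Furthermore, {\it every line on $X$ is special}. For if $l$ is ordinary, then ${\cal H}_X$ is smooth at $l$ and the injective map $I\to X$ is unramified along $l$. Then $D$ is smooth along $l$ and $N_{l/D}=\OO$. This gives $D.l=-1$, although $D$ is ample.

\pa{(2.3) The threefold $V$.}
We recall some results of [IKTT1], as stated in \S2.2 of [IKTT2], with the coordinates $(a_0:\dots:a_6)$ used there. The threefold $V\subset\PP^6$ is cut out by quadrics; let $A$ be its hyperplane class. Its lines are parametrized by $\PP^2$. At most three lines pass through any point, and exactly three through a general one. The group ${\rm Aut}(V)$ has an open orbit in $\PP^2$. The complement consists of a one-dimensional orbit, whose members are called the {\it special} lines of $V$, and for $p=2$ of one more point. Let $D_V$ be the surface swept out by the special lines.

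{\bf (1).} If $p=2$, then $D_V$ is the hyperplane section $a_3=0$.

{\bf (2).} If $p\ne2$, then ${\rm Aut}(V)=PGL_2$, and $D_V\in|2A|$ is the complement of the open orbit in $V$. Each point of $D_V$ lies on exactly one special line and on at most one other line. The normalization $\nu:\PP^1\times\PP^1\to D_V$ is equivariant for the diagonal action and is given by forms of bidegree $(1,5)$. The special lines are the curves $\nu(\PP^1\times\{t\})$. For $o=(0:1)$, the curve $Z_0=\nu(\{o\}\times\PP^1)$ is
$$
(0:4\beta^5:4\beta^4\delta:4\beta^3\delta^2:4\beta^2\delta^3:5\beta\delta^4:\delta^5).
$$
The hyperplane $a_0=0$ contains the special line $\nu(\PP^1\times\{o\})$ and the non-special line $\lambda_0=\{(0:s:0:0:0:t:0)\}$.

\smallskip
We note that {\it the lines in the open orbit have trivial normal bundle}. Indeed, the lines through a point form a finite scheme cut out by conics in a plane, so its length is at most $4$. The universal line is irreducible and has three points over a general point of $V$. Hence it is separable over $V$. So the normal bundle of a general line is generically generated by sections, and it has degree zero.

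\pa{(2.4) The double projection}
(see \S5.2 in [KPS] for $p=0$, and [T2] and \S4 in [IKTT2] for $p>0$).
Let $l$ be any line on any prime Fano threefold $X$ of genus $12$. Only finitely many lines meet $l$. Let $X'\to X$ be the blow-up of $l$, with exceptional divisor $E$. There is a flop $X'\dashrightarrow V^+$, where $V^+\to V$ is the blow-up of a smooth rational quintic $Z$, with exceptional divisor $E^+$. The flopping curves not contained in $E$ are the proper preimages of the lines meeting $l$. On divisor classes,
$$A=H-2E,\qquad E^+=H-3E,\qquad H=3A-2E^+ .$$
Thus the transform $F^+$ of $E$ is the proper preimage of a hyperplane section $F\subset V$ containing $Z$.

The divisor $E$ is positive on the flopping curves, so the flopped curves lie in $F^+$. Therefore $V^+-F^+$ is isomorphic to the open set $X^\circ\subset X$ obtained by removing $l$ and the lines meeting it. A line $l'\subset X^\circ$ has $A.l'=E^+.l'=1$. So it maps isomorphically onto a line $\lambda\subset V$ which meets $Z$ and does not lie in $F$, and the map $N_{l'/X}\to N_{\lambda/V}$ is an injection of sheaves.

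\pa{(2.5) Lemma.}
{\sl Let $X$ be as in {\bf (2.2)}, and let $l\subset X$ be a line. Then $p\ne2,5$, the curve $Z$ equals $Z_0$ up to an automorphism of $V$, and $X\cong X_{MU}$.}

\pa{Proof.}
Every line $l'\ne l$ lies in $X^\circ$ and is special. The normal bundle of the corresponding line $\lambda$ contains $\OO(1)$, so $\lambda$ is not in the open orbit. Hence infinitely many special lines of $V$ meet $Z$ and do not lie in $F$. At most three pass through any point, so $Z\subset D_V$ and $D_V\ne F$.

Let $D_V\in|aA|$ have multiplicity $j\ge1$ along $Z$. Its transform on $X$ is a surface of class $(a-j)H$, so $a>j$. By {\bf (2.3)} this forces $p\ne2$, $a=2$ and $j=1$.

Thus $D_V$ is smooth at the general point of $Z$, and $Z$ is the birational image under $\nu$ of an irreducible curve. If this curve is defined by a form of bidegree $(u,v)$, then $5u+v=\deg Z=5$. A form of bidegree $(0,5)$ is reducible, so $(u,v)=(1,0)$, and we may assume $Z=Z_0$.

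The Borel subgroup $G\subset PGL_2$ fixing $o$ preserves $Z_0$. It acts on $|3A-2E^+|$, hence faithfully on the image $X$ of the map given by this system. By {\bf (1.3)}, $X\cong X_{MU}$ and $p\ne5$. (For $p=5$ one also sees directly that $Z_0$ has a cusp at $\beta=0$.) \qed

\pa{(2.6) Lemma.}
{\sl The lines on $X_{MU}$ are pairwise disjoint.}

\pa{Proof.}
A Borel subgroup of ${\rm Aut}(X_{MU})$ preserves some line $l$. It then acts faithfully on the pair $(V,Z)$, and we may assume that its image is $G$. The points of $Z$ have infinite stabilizers, so $Z\subset D_V$. The $G$-invariant irreducible curves on $\PP^1\times\PP^1$ are $\PP^1\times\{o\}$, $\{o\}\times\PP^1$ and the diagonal, of degrees $1$, $5$ and $6$ for $\nu^*A$. Hence $Z=Z_0$. This curve spans the hyperplane $a_0=0$, which therefore cuts out $F$.

The line $\lambda_0\subset F$ passes through the point $\delta=0$ of $Z_0$, and its $G$-translates pass through all points of $Z_0$ but one. So, with finitely many exceptions, the lines which meet $Z_0$ and do not lie in $F$ are special. The special lines of $V$ are pairwise disjoint.

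By {\bf (2.4)}, every line on $X_{MU}$ meets only finitely many others. In particular all but finitely many lines lie in $X^\circ$. It follows that there are only finitely many intersecting pairs. By {\bf (2.1)} there are none. \qed

\medskip
Together, {\bf (2.1)}, {\bf (2.2)}, {\bf (2.5)} and {\bf (2.6)} prove Theorem {\bf (B)}. We record one more property of $X_{MU}$ for use in Section 4.

\pa{(2.7) Lemma.}
{\sl There is an action of ${\bf G}_a$ on $X_{MU}$ with exactly one invariant line $l$, and with exactly one fixed point on $l$.}

\pa{Proof.}
Take the unipotent radical of $G$ in {\bf (2.5)}. The lines $l'\ne l$ correspond to special lines of $V$ not contained in $F$, and none of these is invariant.

Suppose that ${\bf G}_a$ acts trivially on $l$. Then it preserves the fibres of $E\to l$. The class $H-2E$ has degree $2$ on them, so a general fibre maps to a curve of degree at most $2$ in $F$. Hence the general orbit in $F$ spans at most a plane, and by semicontinuity so does every orbit in $F$. But $Z_0\subset F$ is an orbit closure and spans a $\PP^5$. So the action on $l$ is non-trivial, and it has a single fixed point. \qed

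\sect{\S\ 3. \ Proof of Lemma (A)}

\pa{(3.1)}
Let $S\subset\PP^1\times X$ be the family of lines defined by a non-constant morphism $\PP^1\to{\cal H}_X$. It is a rational ruled surface, so $H^3(S)=0$. Let $e:S\to X$ be the projection, and put
$$d=2g-2,\qquad h=e^*H,\qquad \delta=h^2 .$$
Since $e(S)$ is a surface, $\delta>0$. On the smooth threefold $P=S\times_{\PP^1}S$, with projections $p_1,p_2$, consider the map
$$\psi=(e\circ p_1,\ e\circ p_2):P\to X\times X .$$
We compute in two ways the degree of $\psi^*[\Delta_X]$, where $\Delta_X$ is the diagonal.

\pa{(3.2)}
We have $b_1(X)=b_5(X)=0$ and $b_2(X)=b_4(X)=1$. So the K\"unneth decomposition of the diagonal is
$$
[\Delta_X]=[pt]\otimes1+1\otimes[pt]+\frac1d\,(H^2\otimes H+H\otimes H^2)+\theta
$$
with $\theta\in H^3(X)\otimes H^3(X)$. The class $e^*[pt]$ vanishes because $S$ is a surface, and $\psi^*\theta=0$ because $H^3(S)=0$. As $h$ has degree one on the rulings, $p_1^*h^2.\,p_2^*h=p_1^*h.\,p_2^*h^2=\delta$. Therefore
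$$\deg\psi^*[\Delta_X]=\frac{2\delta}{d}.$$

\pa{(3.3)}
Since $S$ is a closed subscheme of $\PP^1\times X$, the scheme $\psi^{-1}(\Delta_X)$ is the relative diagonal $S\subset P$. Its normal bundle is $T_{S/\PP^1}$. By the excess intersection formula (Theorem 6.3 in [F]),
$$\deg\psi^*[\Delta_X]=c_2(N),\qquad\mbox{where } N=e^*T_X/T_{S/\PP^1}.$$
Let $\tau=c_1(T_{S/\PP^1})$ and let $\phi$ be the class of a ruling. From $\tau.\phi=2$ and $\tau^2=0$ we get $\tau\equiv2h-\delta\phi$, hence $h.\tau=\delta$. From $c_1c_2=24$ we get $c_2(X)=\frac{24}{d}H^2$ in $H^4(X)$. Thus
$$c_2(N)=e^*c_2(X)-\tau.(h-\tau)=\frac{24\delta}{d}-\delta .$$
Comparison with {\bf (3.2)} gives $(22-d)\,\delta=0$. So $d=22$ and $g=12$. \qed

\sect{\S\ 4. \ Theorem (B) $\Rightarrow$ Theorem (C)}

\pa{(4.1)}
Let $f:Y\to X$ be as in Theorem {\bf (C)}, and assume that $r=r(Y)>r(X)$. Write $-K_Y=rH_Y$. A {\it line} on $Y$ is a rational curve of $H_Y$-degree one. Since $\rho(Y)=1$, the morphism $f$ is finite and surjective, hence flat. It is injective on cohomology, so $b_3(X)\le b_3(Y)$. By {\bf (1.2)} there are three possibilities:

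{\bf (a).} $X=Q^3$ and $Y=\PP^3$;

{\bf (b).} $X=V$ and $r\ge3$;

{\bf (c).} $X$ is prime of genus $g\ge4$, and $r\ge2$.

\smallskip
The next two lemmas apply adjunction to preimages of curves of low degree. Over ${\bf C}$ this idea is due to Schuhmann and Amerik ([Sch], [A1]; see also [HM]). Here the preimages may be non-reduced, so we work with generic fibres. We use that an integral proper Gorenstein curve $\Gamma$ has $\deg\omega_\Gamma=2h^1(\OO_\Gamma)-2\ge-2$, where degrees and dimensions are taken over the field $H^0(\OO_\Gamma)$.

A {\it covering family} on $X$ is an irreducible locally closed subset of the Hilbert scheme whose members are smooth rational curves with dense union.

\pa{(4.2) Lemma.}
{\sl Let $C$ be a general member of a covering family with $-K_X.C\le2$. Suppose that $f$ is separable or that $N_{C/X}$ is trivial. Then $r=2$, $-K_X.C=2$, and $C$ is the image of a line on $Y$.}

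\pa{Proof.}
Let $f$ be separable. Then $\Gamma=f^{-1}(C)$ is a generically reduced local complete intersection, hence reduced, and $\omega_\Gamma=\omega_Y\otimes f^*\det N_{C/X}$. The normalization $\Gamma_1$ of a component satisfies
$$
-2\le 2g(\Gamma_1)-2\le -r\,H_Y.\Gamma_1+(-K_X.C-2)\deg(\Gamma_1/C).
$$
Since $r\ge2$, all three assertions follow.

Let $N_{C/X}$ be trivial. Then $C$ has a smooth two-dimensional neighbourhood $M$ in the Hilbert scheme whose universal curve $U$ is \'etale over $X$. So $U\times_XY$ is \'etale over $Y$ and proper over $M$. A component $\Gamma$ of its generic fibre over $M$ is a regular curve with $\omega_\Gamma=\OO_\Gamma(-rH_Y)$. Hence $r=2$, $\deg H_Y|_\Gamma=1$ and $h^1(\OO_\Gamma)=0$. Thus $\Gamma$ is a projective line over $H^0(\OO_\Gamma)$, of $H_Y$-degree one, and it maps onto the generic fibre of $U\to M$. Spreading out gives the assertion. \qed

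\pa{(4.3) Lemma.}
{\sl In case {\bf (c)}, every line on $X$ is special.}

\pa{Proof.}
An ordinary line moves in a family $S\to B$ of ordinary lines over a smooth open curve $B\subset{\cal H}_X$. The map $S\to X$ is unramified, and its normal line bundle $N_S$ has degree $-1$ on the lines. The scheme $S'=S\times_XY$ is finite and flat over $S$ and unramified over $Y$. \'Etale locally it is a Cartier divisor in $Y$.

Let $S_1$ be a component of $S'$ with its reduced structure, and let $\mu$ be its multiplicity in $S'$. As $Y$ is smooth, $S_1$ too is \'etale locally a Cartier divisor in $Y$. So it is Gorenstein, with a normal line bundle $N_1$, and $\omega_{S_1}=\omega_Y\otimes N_1$. If $\varphi$ is a local equation of $S_1$, then that of $S'$ is $\varphi^\mu\chi$, where $\chi$ vanishes on no branch of $S_1$. The functions $\chi|_{S_1}$ define a non-zero section of $f^*N_S\otimes N_1^{-\mu}$.

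Hence $N_1$ has negative degree on the generic fibre $\Gamma$ of $S_1\to B$. Then $\deg\omega_\Gamma<-r\deg H_Y|_\Gamma\le-2$, which is impossible. \qed

\pa{(4.4) Cases (a) and (b).}
Case {\bf (b)} is excluded by {\bf (4.2)}, because the general line on $V$ has trivial normal bundle.

For {\bf (a)} we recall the standard argument (compare [PS]). A line $l\subset Q^3$ has normal bundle $\OO(1)\oplus\OO$, so there is a surjection $T_{Q^3}|_l\to\OO_l$. Since $T_{\PP^3}$ is ample, its composition with $df$ vanishes at all points of $f^{-1}(l)$. So $f$ is inseparable.

If $p\ne2$, the kernel of this surjection at $x\in l$ is the orthogonal of $T_xl$ for the non-degenerate quadratic form on $T_xQ^3$. The isotropic vectors span $T_xQ^3$, hence $df=0$. Then $f$ factors through the Frobenius morphism, giving a finite morphism $\PP^3\to Q^3$ of smaller degree. This cannot continue indefinitely. So $p=2$, and we are in case (i) of Theorem {\bf (C)}.

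\medskip
From now on $X\subset\PP^{g+1}$ is prime of genus $g\ge4$.

\pa{(4.5) Lemma.}
{\sl {\bf (i).} There is no surface $T\subset X$ on which two general points are joined by a line or a smooth conic lying in $T$.

{\bf (ii).} If $X$ is not covered by lines, then in each irreducible component of the Hilbert scheme of conics the smooth conics are dense and form a covering family.}

\pa{Proof.}
{\bf (i).} On such a surface, a section of $\OO_T(m)$ of multiplicity greater than $2m$ at a general point vanishes on all these curves through the point, hence on $T$. So $h^0(\OO_T(m))\le(m+1)(2m+1)$ for all $m$, and $\deg T\le4$. But $\deg T$ is a multiple of $2g-2\ge6$.

{\bf (ii).} By (i), $\dim{\cal H}_X=1$. All hyperplane sections of $X$ are prime divisors, so no surface in $X$ lies in a $\PP^3$. In particular, only finitely many lines pass through a point, since they lie in the tangent space there.

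Suppose that the pairs of intersecting lines form a two-dimensional family. Then there are components $B,B'$ of ${\cal H}_X$, possibly equal, such that each line of $B$ meets each line of $B'$. Fix $l_1\ne l_2$ in $B'$. All but finitely many lines of $B$ avoid $l_1\cap l_2$, and so lie in the span of $l_1$ and $l_2$. They sweep out a surface in a $\PP^3$, a contradiction.

A double conic supported on a line $l$ corresponds to a quotient $\OO(-1)$ of $N^*_{l/X}$. There is exactly one if $l$ is special, and none otherwise. So the singular conics form a family of dimension at most one. On the other hand, the Hilbert scheme has dimension at least $\chi(N_{C/X})=2$ at any conic $C$ (I.2 in [Ko]). Thus the smooth conics are dense in each component, and by (i) they cover $X$. \qed

\medskip
The next lemma handles inseparable morphisms. As in [Sh], a non-free covering family gives a foliation on its universal curve. We use it to carry out the count of {\bf (4.5)(i)} on an infinitesimal surface of thickness $p$.

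\pa{(4.6) Lemma.}
{\sl Let $p\ge11$. Then $X$ is not covered by lines, and the general member of any covering family of conics has trivial normal bundle.}

\pa{Proof.}
In a covering family of curves of degree $c\in\{1,2\}$, choose a smooth locally closed surface $M$ whose members still cover $X$. Let $e:U\to X$ be the universal curve over $M$, and let $C$ be a general fibre of $U\to M$. The differential of $e$ induces a map
$$\kappa:N_{C/U}=\OO_C^{\oplus2}\to N_{C/X},$$
which is injective on global sections. If $\kappa$ has rank two, then $c-2=\deg N_{C/X}\ge0$. So $c=2$ and $\kappa$ is an isomorphism, and we are done because triviality of the normal bundle is an open condition.

Assume that $\kappa$ has rank one. Let $L\subset N^*_{C/U}$ be the line subbundle annihilating $\ker\kappa$. No non-zero constant vector lies in $\ker\kappa$, so $\deg L\le-1$.

\smallskip
{\bf (1).} For a function or a section $s$ on $X$, let ${\rm ord}(s)$ be the order of vanishing of $e^*s$ along $C$. Let $s\in H^0(X,mH)$ have order $j<p$. We claim that its leading form, a section of ${\rm Sym}^jN^*_{C/U}\otimes\OO_C(mH)$, lies in the subbundle $L^j\otimes\OO_C(mH)$.

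Take coordinates $z,\alpha,\beta$ on $U$ near a general point of $C$, where $\alpha,\beta$ come from $M$ and vanish on $C$. There $de$ has constant rank two. Its kernel is spanned by a vector field $\xi\partial_z+a\partial_\alpha+b\partial_\beta$, which kills all functions pulled back from $X$. The restrictions $a_0,b_0$ of $a,b$ to $C$ are not both zero, since $e$ embeds $C$. The leading form of $s$ is homogeneous of degree $j$ in $\alpha,\beta$, and is killed by $a_0\partial_\alpha+b_0\partial_\beta$. As $j<p$, it is a multiple of $(b_0\alpha-a_0\beta)^j$. This proves the claim.

Let $W_m\subset H^0(X,mH)$ be the subspace of sections of order at least $p$. The bundle $L^j\otimes\OO_C(mH)$ has degree at most $cm-j$. So a section outside $W_m$ has order at most $cm$, and
$$
{\rm codim}\ W_m\le\sum_{j=0}^{cm}(cm-j+1)=\frac{(cm+1)(cm+2)}2 .
$$
Since $\kappa\ne0$, the local ring of $X$ at the generic point of $C$ has an element $v$ of order one. Then $1,v,\dots,v^{p-1}$ have distinct orders, and the ideal of elements of order at least $p$ has colength at least $p$. Hence {\it a subscheme of $X$ defined by elements of the spaces $W_m$ has length at least $p$ at the generic point of $C$.}

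\smallskip
{\bf (2).} Let $c=1$. Then ${\rm codim}\ W_1\le3$, so $W_1$ defines a linear space $\Pi\supset C$ of dimension at most two. The scheme $X\cap\Pi$ has length at least $p$ along $C$, so $\Pi$ is a plane. Some quadric or cubic containing $X$ does not contain $\Pi$. Hence $p\le3$, a contradiction.

\smallskip
{\bf (3).} Let $c=2$. The codimensions of $W_1,W_2,W_3$ are at most $6,15,28$. Suppose that $s_1\in W_{m_1}$ defines a prime divisor $T$, and that $s_2\in W_{m_2}$ is not divisible by $s_1$. Then the cycle $(s_1=s_2=0)$ is $pC+R$, where $R$ is effective and
$$\deg R=m_1m_2(2g-2)-2p\le m_1m_2(2g-2)-22 .$$

If $g\ge6$, then $\dim W_1\ge g-4\ge2$, and we take $m_1=m_2=1$. This forces $g=12$ and $R=0$. But then $\dim W_1\ge8$, and $s_2$ can be chosen to vanish at a point of $T-C$, so that $R\ne0$.

If $g=5$, then $W_1\ne0$ and $\dim W_2\ge25-15>7=h^0(H)$. We can take $(m_1,m_2)=(1,2)$, and $\deg R<0$.

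If $g=4$ and $W_1\ne0$, then $\dim W_3\ge49-28>20=h^0(2H)$. We can take $(m_1,m_2)=(1,3)$, and again $\deg R<0$.

Finally let $g=4$ and $W_1=0$. A product of two non-zero linear forms has order at most $4$, so any non-zero $s_1\in W_2$ defines a prime divisor $T$. Since $\dim W_2\ge20-15=5$, we can choose $s_2\in W_2$, not proportional to $s_1$, vanishing at three general points of $T$. These points lie on $R$, and $\deg R\le2$. So two of them lie on a line or a smooth conic in $T$, contrary to {\bf (4.5)(i)}. \qed

\pa{(4.7) Case (c).}
In view of {\bf (4.3)}, it remains to reach a contradiction when $f$ is separable or $p\ge11$. By {\bf (4.2)} or {\bf (4.6)} respectively, $X$ is not covered by lines. Let ${\cal C}$ be any irreducible component of the Hilbert scheme of conics. By {\bf (4.5)(ii)} and {\bf (4.2)}, together with {\bf (4.6)} if $f$ is inseparable, its general member is a smooth conic which is the image of a line on $Y$.

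Let $\overline{\cal C}$ be the closure of the set of smooth members of ${\cal C}$ in the coarse moduli space of unpointed stable maps to $X$ of genus $0$ and degree $2$. This space is projective in any characteristic (see [AO]).

\pa{$(**)$ Lemma.}
{\sl Every stable map in $\overline{\cal C}$ has irreducible domain.}

\pa{Proof of $(**)$.}
Realize the given map as the fibre over $0$ of a family of stable maps $S\to X\times B$, where $(B,0)$ is a smooth pointed curve and the other fibres are smooth conics which are images of lines on $Y$. The space of lines on $Y$ is proper, since a curve of degree one cannot break (II.2 in [Ko]). So after a finite base change, and after shrinking $B$, there is a family of lines $\PP^1\times B\to Y$ which $f$ maps onto our conics over $B-\{0\}$.

An unpointed stable map of genus $0$ and degree $2$ contracts no component. Hence $S\to X\times B$ and $\PP^1\times B\to X\times B$ are both finite, and they have the same image. The surface $S$ is normal and birational to this image, so it is the normalization. We obtain a surjection $\PP^1\times B\to S$ over $B$. Therefore the fibre of $S$ over $0$ is irreducible. \qed

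\pa{(4.8)}
Let $X\not\cong X_{MU}$. By Theorem {\bf (B)}, we can choose ${\cal C}$ to contain a pair of distinct intersecting lines. Then $\overline{\cal C}$ contains a stable map with reducible image, contrary to $(**)$.

Let $X=X_{MU}$, so that $p\ne2$. Its lines are special, and we choose ${\cal C}$ to contain a double line. The connected group ${\bf G}_a$ of {\bf (2.7)} preserves ${\cal C}$ and $\overline{\cal C}$. The maps in $\overline{\cal C}$ whose image is a line form a non-empty closed invariant subset. By Borel's theorem it contains a fixed point. The image of this map is the invariant line $l$, and by $(**)$ the map is a double cover $\PP^1\to l$. As $p\ne2$, it has two distinct branch points, and both are fixed by ${\bf G}_a$. This contradicts {\bf (2.7)}.

Theorem {\bf (C)} is proved. \qed

\end{document}
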